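\documentclass[amsmath,amssymb,aps,prx]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Beyond the Modular Crossover: The Geometric Penalty as an Architecture-Independent Law for Deep Quantum Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum computer with $N$ data registers in $D$ dimensions needs time of order $N^{1/D}$ to send a signal across itself. Fan \emph{et al.} recently argued that monolithic processors pay this delay in every cycle, at a space--time cost $N^{1+\epsilon}$ with $\epsilon\gtrsim1/D$, while modular machines with pre-distributed entanglement can reach a cost $N^\gamma$ with $\gamma\approx1$. We determine both exponents for deep circuits of black-box gates on registers of logarithmic size. At memory density $\mu$ and gate rate $\sigma$ per unit volume, the optimal worst-case time for depth $T$ is $\Theta(T\max\{(N/\mu)^{1/D},(N/\sigma)^{1/(D+1)}\})$, with no logarithmic gap. The lower bound allows any network topology, encoding or asynchronous schedule. It holds with unlimited classical memory and bandwidth, or with unlimited free entanglement, and its second term holds with both. For quantum links of efficiency $\eta$, machines of linear size need space--time volume $\Theta(TN^{1+1/D}/\eta)$ even if classical signals are instantaneous. Hence $1+\epsilon=\gamma=1+1/D$ in this model. Modularity alone changes the prefactor of the cost and leaves its exponent fixed.
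\end{abstract}

\maketitle

\section{Introduction}

As quantum processors grow, their design depends increasingly on the cost of moving information. A leading proposal is to divide the machine into modules, distribute entanglement among them in the background, and perform remote gates by local operations and classical communication (LOCC)~\cite{monroe}. Fan \emph{et al.}~\cite{fan} express the case for this design as a scaling law. They assign a cost $N^{1+\epsilon}$ per cycle to a monolithic processor, with $\epsilon\gtrsim1/D$, and a cost $N^\gamma/\eta$ to a modular one, with $\gamma\ge1$. Modularity wins asymptotically if $1+\epsilon>\gamma$, and they take $\gamma\approx1$ for expander networks. Their bound on $\epsilon$ assumes that every cycle waits for a signal to cross the machine.

Causality alone does not justify that assumption, because a bound for one layer cannot be multiplied by the depth. Any number of swap layers compose to a single permutation. Entanglement across a cut saturates at the size of the data. With enough shared entanglement, a known bipartite unitary of any depth can be approximated with one simultaneous exchange of messages~\cite{nlqc}. It is therefore conceivable that a good architecture pays the crossing time only occasionally.

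Existing quantum bounds leave this possibility open. Beals \emph{et al.}~\cite{beals} bound the overhead of distributed computation using a circuit of polylogarithmic depth. Routing bounds that allow teleportation or Hamiltonian evolution treat a single permutation~\cite{routing}, and the LOCC bounds of Ref.~\cite{bfs} concern error correction. Yuan and Zhang~\cite{yz} characterize the overhead on every graph, for compilers that only insert swaps. To our knowledge, no bound of order $TN^{1/D}$ was known for deep circuits on general quantum machines.

This work proves such a bound, and makes three contributions. First, we find the optimal running time at every memory density and gate rate (Theorem~\ref{t1}). This extends the penalty of Ref.~\cite{fan} from synchronous monolithic processors to all architectures, and raises $\gamma\ge1$ to the tight value $\gamma=1+1/D$. Second, we prove that the interface factor $1/\eta$ multiplies this penalty (Theorem~\ref{t2}). Both results are stated in Section~\ref{law}. Third, we develop a way to bound how much of a computation can take place in a spacetime region that has unlimited classical contact with its surroundings (Sections~\ref{workload}--\ref{regions}). Section~\ref{depth} uses it to accumulate the delay over all layers.

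Several ingredients come from earlier work. The exponents $1/D$ and $1/(D+1)$ appear in classical bounds on physical computation~\cite{physical}. Emulation with recomputation was studied by Koch \emph{et al.}~\cite{koch}, and cutting a computation into pieces with small boundary is due to Hong and Kung~\cite{hk}. Stacked expanders and the conversion of oracle queries into memory bounds come from cryptographic pebbling~\cite{pebbling}. States that an oracle can reproduce but classical messages cannot convey were introduced by Nehoran and Zhandry~\cite{nz}. We use the hybrid method~\cite{bbbv} and an expansion by first query in the spirit of measure-and-reprogram~\cite{dfm}. Unruh modified oracles along light cones to analyze position verification~\cite{unruh}.

Our lower bounds are worst-case statements about machines that use gates as black boxes. Section~\ref{scope} describes the limits of this model.

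\section{\label{law}The Geometric Penalty as a Universal Scaling Law}

We first define a class of machines that contains both the monolithic and the modular designs. We then state the two bounds and compare the resulting exponents.

\subsection{Circuits, Machines, and Physical Resources}

A \emph{register} has $\lambda$ qubits. A circuit of width $N$ and depth $T$ acts on $N$ registers in $T$ layers. Each layer consists of resets and unitary gates $U_v$ on disjoint sets of at most $a$ registers, where $a=2^D+5$. The wiring is known in advance. The gates are accessed through \emph{calls} to
\begin{equation}
O=\sum_v|v\rangle\langle v|\otimes U_v ,
\end{equation}
where one extra index value gives the identity. Any gate may be called anywhere, repeatedly, and in superposition with other gates.

A \emph{machine} of running time $\tau$ is a finite acyclic network of operations located in $\mathbb R^D\times(0,\tau]$. Each operation is a call or an arbitrary channel that does not depend on the gates. Wires carry finite-dimensional classical or quantum systems between operations, at speed at most $1$ in the maximum norm.

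Three further stages take no time and obey no geometric constraint. A preparation stage, which may make calls, creates a resource state before the input arrives. An encoder maps the input and this state to the initial wires at time $0$. A decoder maps the final wires to the output. The encoder and decoder make no calls. Let $Q\ge1$ bound the total number of calls, including those made in preparation.

Divide space into unit cells. Each cell makes at most $\sigma$ calls in each time interval $(i,i+1]$. A wire \emph{crosses} time $t$ if it starts at or before $t$ and ends later. For each $t$, the counted wires that cross time $t$ in a given cell carry at most $\mu\lambda$ qubits. We allow either of two accounting rules.
\begin{itemize}
\item \textbf{(C) Free classical resources.} Only quantum wires are counted. Classical memory and bandwidth are unlimited.
\item \textbf{(E) Free entanglement.} All wires are counted, a bit counting as a qubit. Each operation may also consume an arbitrarily large share of the resource state. These shares bypass the encoder and are never counted.
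\end{itemize}
Rule (E) with $\mu=\infty$ makes both resources free. Long fibers, moving atoms, repeaters, independent clocks and gate teleportation all fit this definition.

\subsection{The Latency Bound}

Define the time scale
\begin{equation}
\Lambda=\max\Big\{(N/\mu)^{1/D},\ (N/\sigma)^{1/(D+1)}\Big\}.
\end{equation}
Section~\ref{workload} constructs a \emph{test circuit} of width $N$ and depth at most $T$, with fixed wiring and random gates and input. One designated output register ends in a pure state. We say that a machine \emph{fails} if its version of this register passes the projection onto that state with average probability at most $2^{-\lambda/3}$.

\begin{theorem}\label{t1}
For each $D\ge1$ there are constants $c,C>0$ with the following properties. Let $\sigma\ge1$ be an integer, $4a\le\mu\le\infty$, and $\Lambda\ge C$.

(i) Every circuit of width $N$ and depth $T$ can be run exactly in time $CT\Lambda$, using $O(N)$ registers, swaps between neighboring cells, and one call per gate.

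(ii) Suppose $T\ge C\log N$ and $\lambda\ge C\log(NTQ)$. Under either accounting rule, every machine with $\tau\le cT\Lambda$ fails on the test circuit.
\end{theorem}

When $T$ and $Q$ are polynomial in $N$, registers of $O(\log N)$ qubits suffice. Part (i) is the standard routing construction~\cite{beals}, run at a suitable density.

\begin{proof}[Proof of (i)]
Use a cube of side $r=\lceil4a\Lambda\rceil$. Put $g=\lceil N/r^D\rceil$ and place $ag$ registers in each cell. The total is $O(N)$ because $\Lambda^D\le N$. Also $2ag\le\mu/2+2a\le\mu$, which leaves room for registers in transit.

For each layer, assign at most $g$ gates to each cell and bring their registers there. The required permutation defines an $ag$-regular bipartite multigraph on the cells, which splits into $ag$ perfect matchings by K\"onig's theorem. Every permutation of a $D$-dimensional grid of side $r$ takes $O(r)$ rounds of disjoint neighbor swaps~\cite{acg}. We run these $ag$ permutations in parallel. The calls then take time $\lceil g/\sigma\rceil\le\Lambda+2$.
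\end{proof}

\subsection{The Interface Cost}

We model imperfect transduction as reduced throughput. A machine has \emph{link efficiency} $\eta\in(0,1]$ if, in every time interval of length $t\ge1/\eta$, the quantum wires that enter or leave a cell carry at most $\eta\mu\lambda t$ qubits.

\begin{theorem}\label{t2}
Fix $D$ and a finite $\mu\ge4a$. There are constants $c,C>0$, independent of $\eta$, with the following property. Consider a machine under rule (C) with link efficiency $\eta$, confined to a cube of $M=\nu N$ cells, where $\nu\ge1$. Allow instantaneous classical signals and unlimited $\sigma$. Suppose $N\ge C$, $T\ge C\nu\log N$ and $\lambda\ge C\nu^2\log(NTQ)$. Then the machine fails on the test circuit unless
\begin{equation}
M\tau\ge c\,TN^{1+1/D}/\eta .
\end{equation}
Conversely, every circuit can be run with $M=O(N)$ and $M\tau=O(TN^{1+1/D}/\eta)$.
\end{theorem}

For the converse, use the construction above with $r=\lceil N^{1/D}\rceil$ and $g=1$, and perform one swap round every $2/\eta$ time units. Each round moves at most $2a\le\mu$ registers across the boundary of a cell, at a single instant. An interval of length $t\ge1/\eta$ contains at most $\lfloor\eta t/2\rfloor+1\le\eta t$ such instants.

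The lower bound covers machines with polylogarithmic space overhead $\nu$ when the registers have polylogarithmic size.

\subsection{Asymptotic Comparison of the Two Architectures}

A machine that stores the data spends at least $N\tau/T$ units of register--time per layer. At fixed finite $\mu$ and $\sigma$, Theorem~\ref{t1}(ii) makes this cost $\Omega(N^{1+1/D})$. The machine of part (i) attains the bound. It can be built as one processor or with one module per cell. The optimal exponents are therefore
\begin{equation}\label{main}
1+\epsilon=\gamma=1+\frac1D .
\end{equation}
Counting qubits instead of registers changes only logarithmic factors.

The crossover condition $1+\epsilon>\gamma$ thus fails when both designs have bounded density in the same dimension. It can hold when the dimensions differ: a planar chip has exponent $3/2$, and modules filling a volume have exponent $4/3$. Even if stored and flying qubits occupy no space at all, the case $\mu=\infty$ gives
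\begin{equation}\label{free}
\gamma=1+\frac1{D+1}\ge\frac54\qquad(D\le3).
\end{equation}
Appendix~\ref{app} shows the effect on the crossover estimate.

\subsection{\label{scope}Scope and Assumptions}

The lower bounds apply to schemes that work for every choice of gates on a given wiring. We prove nothing about a compiler that receives an explicit description of the gates. Some limit on $Q$ is necessary in our model. With $\mathrm{poly}(2^\lambda,N,T)$ calls, the preparation stage can learn all gates by tomography, and for $\mu=\infty$ one operation can then apply the whole circuit.

Workloads with local wiring can be much cheaper than the test circuit. Our constants are not optimized, and Theorem~\ref{t1} gives no information when $\Lambda<C$. A small machine with fast links may be described well by $\gamma\approx1$ over a finite range of sizes.

Gate-independent noise is a channel, so the lower bounds include noisy and error-corrected machines. The upper bounds are stated for ideal operations.

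\section{\label{workload}The Test Circuit: From Expanders to Quantum Tokens}

A hard workload must resist both spatial partitioning and classical transmission of its data. We obtain the first property from an expander and the second from random states.

\subsection{The Wiring}

Set
\begin{equation}
w=\lfloor N/2\rfloor,\quad K=2^D+2,\quad \Delta=K+2,\quad \alpha=(3e^{K+1}K^2)^{-1},\quad L=\lfloor T/\Delta^2\rfloor .
\end{equation}
There are permutations $\pi_1,\dots,\pi_\Delta$ of $[w]$ such that $|\bigcup_l\pi_l(A)|\ge K|A|$ whenever $|A|\le\alpha w$. Indeed, independent uniform permutations violate this with probability at most
\begin{equation}
\sum_{1\le k\le\alpha w}\binom wk\binom w{Kk}\Big(\frac{Kk}w\Big)^{\Delta k}
\le\sum_{1\le k\le\alpha w}\Big(\frac{e^{K+1}K^2k}{w}\Big)^k\le\frac12 .
\end{equation}
Let $m=2^h$ be the largest power of two not exceeding $\alpha w$. The hypotheses of both theorems make $N$ large, so $h\ge1$ and $m=\Theta(N)$.

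The \emph{nodes} are the pairs $(j,i)$ with level $0\le j\le L$ and $i\in[w]$. Let $V$ be the set of nodes of positive level. The parents of $(j,i)\in V$ are the nodes $(j-1,\pi_l(i))$. Each node has at most $\Delta$ parents and at most $\Delta$ children. Write $P(A)$ for the set of parents of nodes in $A$. Different levels have disjoint parent sets, so
\begin{equation}\label{expand}
|P(A)|\ge K|A|\qquad\text{for all }A\subseteq V\text{ with }|A|\le m .
\end{equation}

\subsection{The Gates}

Let $d=2^\lambda-1$. Each node $u$ receives an independent uniform string $\xi_u\in\{\pm1\}^d$. Its \emph{token} is the state
\begin{equation}
|\phi_u\rangle=d^{-1/2}\sum_{y=1}^d\xi_{u,y}|y\rangle,\qquad \Phi_u=|\phi_u\rangle\langle\phi_u| .
\end{equation}
Tokens are orthogonal to $|0\rangle$, and $\Ex\,\Phi_u\preceq I/d$. For $v\in V$ define
\begin{equation}
U_v=I-2\Gamma_v,\qquad
\Gamma_v=\Big(\bigotimes_{u\in P(v)}\Phi_u\Big)\otimes|\omega_v\rangle\langle\omega_v|,\qquad
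|\omega_v\rangle=\frac{|0\rangle-|\phi_v\rangle}{\sqrt2}.
\end{equation}
This gate acts on at most $\Delta+1=a$ registers. Given the parent tokens, it turns $|0\rangle$ into $|\phi_v\rangle$ and leaves the parents unchanged. It is real and self-inverse, so access to inverses or conjugates adds nothing.

The test circuit uses two banks of $w$ registers. Its input is the tokens of level $0$, held in one bank. For each level in turn, it resets the bank not holding the previous level and applies the gates of the new level. A gate shares registers with at most $\Delta(\Delta-1)$ others of its level, so greedy coloring fits the reset and the gates into $\Delta^2$ layers. The designated output is the token of a fixed node $v_*$ of level $L$.

\subsection{Classical Messages Do Not Convey Tokens}

The probability of a classical message is a low-degree polynomial in $\xi_u$. The next lemma shows that conditioning on such a message, however long, is of little help in preparing $\phi_u$.

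\begin{lemma}\label{token}
Let $n\ge2$. Let $p\ge0$ be a polynomial of degree at most $n/2$ on $\{\pm1\}^d$, and let $\rho\succeq0$ be a fixed operator on a register. Then
\begin{equation}
\Ex\big[p(\xi_u)\tr(\Phi_u\rho)\big]\le\frac{6n}d\,\Ex[p]\,\tr\rho .
\end{equation}
\end{lemma}

\begin{proof}
Bonami's inequality states that $\|f\|_r\le(r-1)^{k/2}\|f\|_2$ for $r\ge2$ and every real polynomial $f$ of degree at most $k$ in uniform signs~\cite{odonnell}.

Put $g=\tr(\Phi_u\rho)$. Since $\phi_u$ is real, $g=\sum_i\rho_i\langle e_i|\phi_u\rangle^2$, where $\rho_i\ge0$ and $e_i$ are the eigenvalues and real unit eigenvectors of $\operatorname{Re}\rho$. Each $\langle e_i|\phi_u\rangle$ is linear in $\xi_u$, with second moment at most $1/d$. Bonami's inequality with $r=2n$ gives $\|g\|_n\le(2n/d)\tr\rho$.

By H\"older's inequality, $\|p\|_2\le\|p\|_1^{1/3}\|p\|_4^{2/3}$. Bonami's inequality with $r=4$ then gives $\|p\|_2\le3^{n/2}\|p\|_1$. For $n'=n/(n-1)$ it follows that
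\[
\|p\|_{n'}\le\|p\|_1^{1-2/n}\|p\|_2^{2/n}\le3\|p\|_1 .
\]
The claim follows from $\Ex[pg]\le\|p\|_{n'}\|g\|_n$.
\end{proof}

\section{\label{regions}Spacetime Regions: Locating Gates and Bounding Their Supply}

A quantum machine need not apply a gate at any definite place. This section defines the amplitude for a gate to act in a region, and bounds it in terms of the region's boundary.

\subsection{Switches and Histories}

Dilate all channels to isometries. First replace the calls of the preparation stage by the identity, starting with the earliest. Put $\hat\Gamma_v=|v\rangle\langle v|\otimes\Gamma_v$. At each replacement the incoming state is independent of $\xi$, and $\Ex\sum_v\hat\Gamma_v\preceq I/d$. The final state therefore changes by at most
\begin{equation}\label{prep}
2Q/\sqrt d
\end{equation}
in root-mean-square norm. From now on the resource state is independent of $\xi$.

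Fix a total order of the operations that is consistent with the wires. For a set $R$ of operations, $R_{<q}$ and $R_{\le q}$ denote its initial segments in this order. A \emph{past} is a set of operations that contains the predecessors, along wires, of each of its members.

For each $v\in V$ and each call $q$, introduce a switch $z_{v,q}\in\{0,1\}$. Let call $q$ apply the unitary $I-2\sum_vz_{v,q}\hat\Gamma_v$, and let $\psi(z)$ be the final state. The actual machine has every switch on. For vector-valued functions of $z$ and $\xi$, we use the norm
\begin{equation}
\|f\|=\max_z\big(\Ex_\xi|f(z)|^2\big)^{1/2}.
\end{equation}

Let $E_{v,R}$ act on such functions by setting $z_{v,q}=0$ for all calls $q\in R$, and put $\partial_{v,R}=1-E_{v,R}$. For nodes of level $0$, set $E_{u,R}=1$. A set of nodes in the first index denotes the product over its members. All these operators are commuting idempotents, with $\|E_{v,R}\|\le1$ and $\|\partial_{v,R}\|\le2$. Telescoping gives
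\begin{equation}\label{union}
\partial_{v,R_1\cup\dots\cup R_l}=\sum_{i=1}^l\partial_{v,R_i}E_{v,R_1\cup\dots\cup R_{i-1}} .
\end{equation}
If $X$ is a product of factors $E$ and at most $\ell$ single-node factors $\partial$, then
\begin{equation}\label{drop}
X=XX_0\quad\Longrightarrow\quad\|Xf\|\le2^\ell\|X_0f\| .
\end{equation}

For a set $H$ of pairs $(v,q)$, called a \emph{history}, define
\[
\psi_H=\prod_{(v,q)\in H}\partial_{v,q}\prod_{(v,q)\notin H}E_{v,q}\;\psi .
\]
Then $\psi=\sum_H\psi_H$. Say that $H$ \emph{touches} $v$ in $R$ if it contains $(v,q)$ for some $q\in R$. The operator $\partial_{v,R}$ keeps exactly these histories, and $E_{v,R}$ keeps the others.

Applying $\partial_{v,q}$ to $\psi$ replaces call $q$ by $-2z_{v,q}\hat\Gamma_v$. Hence $\partial_{v,q}\partial_{v',q}\psi=0$ for $v\ne v'$, and a history with $\psi_H\ne0$ touches at most one node per call. Histories are not orthogonal, so we will add their amplitudes using the triangle inequality.

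\subsection{The Cost of Importing Tokens}

Let $J$ be a past and $R\subseteq J$. Define $S(R,J)$ as the number of counted qubits on wires that join $R$ to $J\setminus R$ in either direction, or that are initial wires entering $R$. Set
\begin{equation}
n=8Q+4,\qquad \zeta=(2Q+1)^{\Delta+1}\sqrt{6n/d}.
\end{equation}
If $R$ touches a node without touching its parent, the parent's token must come from outside $R$. The following lemma bounds the amplitude for importing many tokens.

\begin{lemma}\label{import}
Let $A\subseteq V$ and $B\subseteq P(A)\setminus A$, with $|A|=|B|=k$. Then
\begin{equation}
\|\partial_{A,R}E_{B,R}\psi\|\le2^{S(R,J)}\zeta^k .
\end{equation}
If $R=J$ and $B\subseteq V$, the bound holds without the factor $2^{S(R,J)}$.
\end{lemma}

\begin{proof}
Write $S=S(R,J)$.

\emph{Expansion by first touch.} Let $A'$ consist of $A$ and all children of nodes in $B$, so $|A'|\le(\Delta+1)k$. For each $v\in A'$ insert
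\[
1=E_{v,R}+\sum_{q\in R}\partial_{v,q}E_{v,R_{<q}} .
\]
Fix $z$ and consider a nonzero term. It selects distinct calls $q_v\in R$ for some $\ell$ nodes of $A'$. These nodes include all of $A$ and none of $B$, and the original factor $\partial_{A,R}$ is absorbed.

The term equals $(-2)^\ell$ times the output of a modified machine. In that machine, call $q_v$ is replaced by the projector $\hat\Gamma_v$. Within $R$, each selected $v$ is switched off before $q_v$. The unselected nodes of $A'$, and all nodes of $B$, are switched off throughout $R$.

The mean squared length of this output is the probability that a sequence of projective tests all succeed. The weights $2^\ell$ sum to at most $(2Q+1)^{|A'|}$. It therefore suffices to bound this probability by $4^S(6n/d)^k$.

\emph{Ordering the tests.} The string $\xi_u$ occurs only in the gate of $u$ and the gates of its children. Each $u\in B$ has a child in $A$, so some test contains the factor $\Phi_u$. Before the first such test, no operation in $R$ depends on $\xi_u$. Split each test into its commuting factors, and perform the new factors $\Phi_u$ with $u\in B$ first. This orders $B$ as $u_1,\dots,u_k$, in such a way that nothing done in $R$ before the first test of $\Phi_{u_i}$ depends on $\xi_{u_i}$.

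\emph{Cutting the boundary.} Operations outside $J$ cannot affect the tests, so delete them. Completely depolarize the $S$ counted qubits on the boundary of $R$. This amounts to applying a uniformly random Pauli operator, which is the identity with probability $4^{-S}$. The success probability therefore falls by a factor of at most $4^S$. Equivalently, each such wire is now discarded by its sender and replaced by a maximally mixed state at its receiver. If $R=J$ and $B\subseteq V$, we omit the depolarization.

\emph{One token at a time.} Consider the register about to undergo the first test of $\Phi_{u_i}$, on the event that all earlier tests succeeded. We claim that its unnormalized state has the form
\begin{equation}\label{sep}
\sum_yp_y\rho_y ,
\end{equation}
where $\rho_y\succeq0$ is independent of $\xi_{u_i}$, and $p_y\ge0$ has degree at most $n/2$ in $\xi_{u_i}$. There are three cases.

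If $R=J$ and $B\subseteq V$, the initial state depends only on tokens of level $0$. A single term with $p_y=1$ suffices.

Under rule (E), the region $R$ now receives only maximally mixed states and resource shares. Their joint marginal is independent of $\xi$, so one term again suffices.

Under rule (C), regard the preparation stage, the input, the encoder and $J\setminus R$ as one outside party. This party now exchanges only classical messages with $R$. Given the list $y$ of messages sent so far, each side has applied its own completely positive map, so the joint unnormalized state is a product. The inside factor is independent of $\xi_{u_i}$. Let $\rho_y$ be its marginal on the tested register, and let $p_y$ be the trace of the outside factor. The input contributes degree at most $2$ in $\xi_{u_i}$, and each call contributes at most $4$. Thus $p_y$ has degree at most $4Q+2=n/2$, which proves the claim.

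Fix all strings other than $\xi_{u_i}$, apply Lemma~\ref{token} to each term of Eq.~\eqref{sep}, and average over the fixed strings. The test of $\Phi_{u_i}$ multiplies the probability of success so far by at most $6n/d$. The other tests cannot increase it. Multiplying over $i=1,\dots,k$ completes the proof.
\end{proof}

\subsection{Thin Regions Apply Few Gates}

Call $R\subseteq J$ \emph{thin in $J$} if it contains fewer than $m$ calls, or if $S(R,J)\le\lambda m/4$. Put
\begin{equation}\label{theta}
\theta=2Q|V|\,2^{\lambda/4}\zeta\le(wLQ)^{O(1)}\,2^{-\lambda/4}.
\end{equation}

\begin{lemma}\label{thin}
If $R$ is thin in a past $J$, then $\|\partial_{F,R}\psi\|\le\theta^m$ for every $F\subseteq V$ with $|F|=m$.
\end{lemma}

\begin{proof}
If $R$ has fewer than $m$ calls, the vector vanishes. So assume $S(R,J)\le\lambda m/4$.

Every nonzero history kept by $\partial_{F,R}$ has a unique call $q\in R$ at which the number of distinct nodes touched in $R$ reaches $m$. Let $A$ be these $m$ nodes, and let $v\in A$ be the one first touched at $q$. Sorting histories by $(q,A,v)$ gives
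\[
\partial_{F,R}\psi=\sum_{q,A,v}\partial_{F,R}\,E_{v,R_{<q}}\,\partial_{A,R_{\le q}}\,E_{V\setminus A,R_{\le q}}\,\psi .
\]
There are at most $Q|V|^m$ terms.

By Eq.~\eqref{expand}, we can choose $B\subseteq P(A)\setminus A$ of size $m$. The set $J_{\le q}$ is a past, and $S(R_{\le q},J_{\le q})\le S(R,J)$. Lemma~\ref{import} and $\|\partial_{F,R}\|\le2^m$ bound each term by $2^m2^{\lambda m/4}\zeta^m$. The sum is at most $\theta^m$.
\end{proof}

\section{\label{depth}Accumulating the Delay: From Thin Regions to Deep Circuits}

A thin region applies few gates, while expansion forces every set of gates to have many parents. Together these facts push the parents to earlier times. We state this argument abstractly, and then apply it to two geometries.

\subsection{A General Time Bound}

An \emph{$(s,\kappa)$-decomposition} of a machine is a family of pasts $J$, each labeled by a real time $t(J)$, with three properties:
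\begin{enumerate}
\item All operations in $J$ occur no later than $t(J)$.
\item Every call at time $t$ belongs to a member labeled $t$.
\item Every member $J$ is the union of sets $R_1,\dots,R_\kappa$ that are thin in $J$ and members $J_1,\dots,J_{2^D}$ labeled $t(J)-s$. The sets may overlap or repeat.
\end{enumerate}

\begin{proposition}\label{general}
There is a constant $C=C(D)$ such that a machine with an $(s,\kappa)$-decomposition fails whenever
\[
L\ge4\kappa h,\qquad \lambda\ge C\kappa^2\log(wLQ),\qquad \tau\le \frac{sL}{4\kappa}.
\]
\end{proposition}

\begin{proof}
Let $f$ be obtained from $\psi$ by applying any product of operators $E$. Lemmas~\ref{import} and~\ref{thin} also hold for $f$, because these operators are commuting contractions. Define
\[
\beta(j,t,k)=\max\|\partial_{A,J}f\| ,
\]
where $J$ ranges over members with $t(J)\le t$, and $A$ over $k$-element sets within a single level that is at least $j$. Put $G=(2^{K+2}K^K\kappa)^\kappa$.

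\emph{Step 1: doubling the set.} For $j\ge2$ and $k\le m/2$, we claim
\begin{equation}\label{grow}
\beta(j,t,k)\le G^k\max\{\theta^k,\ \beta(j-1,t,2k)\}.
\end{equation}
Choose $3k$ parents of $A$ and insert $1=E_{u,J}+\partial_{u,J}$ for each. In each of the $2^{3k}$ terms, either $k$ parents carry $E$ or $2k$ parents carry $\partial$. Use Lemma~\ref{import} with $R=J$ in the first case, and the definition of $\beta$ in the second. Equation~\eqref{drop} costs at most $2^{4k}$. Since $\zeta\le\theta$ and $2^7\le G$, the claim follows.

\emph{Step 2: moving back in time.} For $j>\kappa$, we claim
\begin{equation}\label{descend}
\beta(j,t,m)\le G^m\max\{\theta^m,\ \beta(j-\kappa,t-s,m)\}.
\end{equation}
Write $J=Y\cup J_1\cup\dots\cup J_{2^D}$, where $Y=R_1\cup\dots\cup R_\kappa$. Start from $\partial_{A,J}$ and put $A_0=A$.

At stage $l=1,\dots,\kappa$, choose $Km$ parents of $A_{l-1}$. For each one, insert $1=E_{u,J}+\partial_{u,J}$ and expand $\partial_{u,J}$ over $Y,J_1,\dots,J_{2^D}$ by Eq.~\eqref{union}. This gives $K$ alternatives per parent. In every resulting term, some $m$ parents take the same alternative. Call this set $A_l$.
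\begin{itemize}
\item If they carry $E_{u,J}$, the term is unchanged by multiplication with $\partial_{A_{l-1},J}E_{A_l,J}$. Stop and apply Lemma~\ref{import} with $R=J$.
\item If they carry $\partial_{u,J_e}$ for some $e$, stop and use $\beta(j-\kappa,t-s,m)$.
\item If they carry $\partial_{u,Y}$, continue to the next stage.
\end{itemize}
A term that survives all stages has $\kappa m$ distinct nodes carrying $\partial_{u,Y}$. Expand these factors over $R_1,\dots,R_\kappa$. In each new term, $m$ nodes share one thin set, so Lemma~\ref{thin} applies.

In total there are at most $(K^K\kappa)^{\kappa m}$ terms, each with at most $(K+2)\kappa m$ factors $\partial$. Equation~\eqref{drop} now gives Eq.~\eqref{descend}.

\emph{Step 3: making the errors additive.} Iterating Eq.~\eqref{descend} through all levels would lose a factor exponential in $L$. We instead iterate it $h$ times and then switch off the gates that have been shown to be irrelevant. Let
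\[
b=\Big\lfloor\frac{L-1}{(\kappa+1)h}\Big\rfloor,\qquad
j_i=L-(b-i)(\kappa+1)h,\qquad t_i=ihs\qquad(0\le i\le b).
\]
Then $j_0\ge1$ and $j_b=L$. Since $L\ge2(\kappa+1)h$, we also have $t_b\ge sL/(2\kappa+2)\ge\tau$.

Set $\psi_0=\psi$. Obtain $\psi_i$ from $\psi_{i-1}$ by applying $E_{v,q}$ for all $v$ of level at least $j_i$ and all calls $q$ at times up to $t_i$.

Fix $i<b$ and take $f=\psi_i$. Then $\beta(j_i,t_i,m)=0$. For $i=0$ this holds because no call occurs at time $0$ or earlier. Applying Eq.~\eqref{descend} $h$ times gives
\[
\beta(j_i+\kappa h,\,t_{i+1},\,m)\le(G^h\theta)^m .
\]
We have $G^{2h}\le w^{2\log_2G}=w^{O(\kappa^2)}$, so Eq.~\eqref{theta} gives $G^{2h}\theta\le1$ for large $C$.

By Eq.~\eqref{grow}, a bound $\beta(j-1,t,2k)\le x^{2k}$ with $\theta\le x\le1$ implies $\beta(j,t,k)\le(Gx)^k$. Applying this $h$ times gives
\[
\beta(j_{i+1},t_{i+1},1)\le G^{2h}\theta .
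\]

The difference $\psi_i-\psi_{i+1}$ telescopes into at most $Q|V|$ terms. Each is a product of operators $E$ applied to $\partial_{v,q}\psi_i$, where $v$ has level at least $j_{i+1}$ and $q$ occurs by time $t_{i+1}$. Choose a member $J\ni q$ with $t(J)\le t_{i+1}$. Since $\partial_{v,q}=\partial_{v,q}\partial_{v,J}$, the term has norm at most $2G^{2h}\theta$. Summing over $i$ yields
\begin{equation}\label{hybrid}
\|\psi-\psi_b\|\le2LQ|V|\,G^{2h}\theta\le(wLQ)^{O(\kappa^2)}\,2^{-\lambda/4}.
\end{equation}

\emph{Step 4: the output.} In $\psi_b$, the node $v_*$ is switched off at every call. It has no children, so $\psi_b$ is independent of $\xi_{v_*}$. Its output passes the test $\Phi_{v_*}$ with average probability at most $1/d$. By Eqs.~\eqref{prep} and~\eqref{hybrid}, the square root of the original machine's success probability is at most
\[
(2Q+1)/\sqrt d+(wLQ)^{O(\kappa^2)}\,2^{-\lambda/4}.
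\]
For large $C$ this is at most $2^{-\lambda/6}$, so the machine fails.
\end{proof}

\subsection{Light Cones: The Latency Bound}

\begin{proof}[Proof of Theorem~\ref{t1}(ii)]
Let $J(x,t)$ be the set of operations at points $(x',t')$ with $\|x'-x\|_\infty\le t-t'$, and label it $t$. The speed limit makes it a past. Properties 1 and 2 are immediate.

Let $R$ be the part of $J(x,t)$ later than $t-2s$. Then
\begin{equation}
J(x,t)=R\ \cup\bigcup_{e\in\{\pm1\}^D}J(x+se,\,t-s).
\end{equation}
Each set on the right lies in $J(x,t)$. Conversely, take a point of $J(x,t)$ with $t-t'\ge2s$, and choose $e_i$ to have the sign of $x_i'-x_i$. Then $|x_i'-x_i-se_i|\le\max\{s,\,t-t'-s\}=t-s-t'$.

Every wire contributing to $S(R,J(x,t))$ crosses time $\max\{0,t-2s\}$ within distance $2s$ of $x$. For $s\ge1$, that cube meets at most $(6s)^D$ cells. Hence $S(R,J(x,t))\le\mu\lambda(6s)^D$, and $R$ contains at most $\sigma(6s)^{D+1}$ calls.

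Take $s=c_1\Lambda$ for a small constant $c_1$; then $s\ge1$ for large $C$. If $\Lambda=(N/\mu)^{1/D}$, the first bound is $(6c_1)^D\lambda N\le\lambda m/4$. Otherwise, the second bound is $(6c_1)^{D+1}N<m$. In both cases $R$ is thin, so the cones form an $(s,1)$-decomposition. Since $L=\Theta(T)$ and $h=O(\log N)$, Proposition~\ref{general} gives the theorem.
\end{proof}

\subsection{Time Slabs: The Interface Bound}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t2}]
Let $J(t)$ contain all operations up to time $t$. This is a past even with instantaneous classical signals. Put $r=\lfloor c_2N^{1/D}\rfloor$ and $s=r/\eta$. Cover the machine by $\kappa=\lceil M^{1/D}/r\rceil^D=\Theta(\nu)$ cubes, each made of $r^D$ cells. Let $R_i$ be the operations in the $i$th cube during $(t-s,t]$. Then
\[
J(t)=R_1\cup\dots\cup R_\kappa\cup J(t-s).
\]

A quantum wire contributing to $S(R_i,J(t))$ either crosses time $\max\{0,t-s\}$ inside the cube, or passes through its surface during $[t-s,t]$. The cube has at most $2Dr^{D-1}$ boundary cells, so
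\[
S(R_i,J(t))\le\mu\lambda r^D+2Dr^{D-1}\eta\mu\lambda s=(2D+1)\mu\lambda r^D .
\]
For small $c_2$ this is at most $\lambda m/4$, and we have an $(s,\kappa)$-decomposition. By Proposition~\ref{general}, a machine that does not fail has
\[
\tau>\frac{sL}{4\kappa}=\Omega\Big(\frac{TN^{1/D}}{\eta\nu}\Big).
\]
Multiplying by $M=\nu N$ completes the proof.
\end{proof}

\section{Conclusion and Outlook: What Modularity Can Change}

The two theorems have three consequences for the design of large quantum computers.

\textbf{The penalty accumulates with depth.} For worst-case black-box circuits, each layer costs a constant fraction of the time needed to cross the data. This holds without global synchronization, and neither recomputation nor pre-distributed entanglement removes it.

\textbf{Geometry fixes the exponent.} Modules can improve the prefactor through faster links, and can improve the exponent by occupying a third dimension. At equal dimension and bounded density, no network topology has a smaller exponent than a nearest-neighbor grid. Separating dense storage from sparse processing can lower the exponent from $1+1/D$ to $1+1/(D+1)$, and no further.

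\textbf{The remaining freedom lies in the workload.} A smaller exponent requires exploiting either the wiring of a particular algorithm or the internal structure of its gates. It remains open whether explicit circuits of two-qubit gates obey the same bound. It is also open whether Theorem~\ref{t2} holds for arbitrarily large machines with registers of logarithmic size.

\appendix
\section{\label{app}Numerical Illustration: Sensitivity of the Crossover Scale}

Reference~\cite{fan} estimates the crossover as $N_c=x^{1/(1+\epsilon-\gamma)}$, where $x$ is the ratio of modular to monolithic hardware cost divided by $\eta$. Its parameters give $x=10^2$--$10^3$. The table keeps these parameters and a planar monolithic processor, for which $1+\epsilon=3/2$. It inserts the exponents from Eqs.~\eqref{main} and~\eqref{free}.

\begin{center}
\begin{tabular}{lcc}
\hline\hline
Modular design & $\gamma$ & $N_c$\\
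\hline
Value assumed in Ref.~\cite{fan} & $1$ & $10^4$--$10^6$\\
$D=2$, bounded density & $3/2$ & no crossover\\
$D=3$, bounded density & $4/3$ & $10^{12}$--$10^{18}$\\
$D=2$, unlimited storage and links & $4/3$ & $10^{12}$--$10^{18}$\\
$D=3$, unlimited storage and links & $5/4$ & $10^{8}$--$10^{12}$\\
\hline\hline
\end{tabular}
\end{center}

These figures are substitutions into that formula and should not be read as hardware predictions. Real prefactors also depend on signal speeds and packing densities. The table shows that the estimate $N_c\sim10^5$--$10^6$ relies on treating $\gamma\approx1$ as a finite-size approximation.

\end{document}
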